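\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{\sc Theorem}
\newtheorem{defi}{\sc Definition}[section]
\newtheorem{lema}[defi]{\sc Lemma}
\newtheorem{prop}[defi]{\sc Proposition}
\newtheorem{obs}[defi]{\sc Remark}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{An Elementary Construction of Manifolds of Surface
Diffeomorphisms with Infinitely Many Sinks.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Catsigeras, Cerminara and Enrich proved that, arbitrarily near a $C^3$
surface diffeomorphism with a quadratic homoclinic tangency of a
dissipative saddle, there is an infinite dimensional manifold of
diffeomorphisms along which infinitely many sinks continue together.
We give a short proof, valid in class $C^r$ for $2\le r<\infty$ and
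for any homoclinic tangency. It uses no horseshoes, thickness,
invariant foliations or renormalization, and it does not assume
Newhouse's theorem: the sinks are constructed directly.
\end{abstract}

\section{Introduction and statement of the main results.}

Throughout, $M$ is a closed $C^\infty$ riemannian surface and
$2\le r<\infty$. Perturbations and closures refer to the topology of
the Banach manifold $\Diff^r(M)$.

Let $P$ be a saddle of period $\tau$ of $f\in\Diff^r(M)$, and let
$\lambda,\sigma$ be the eigenvalues of $Df^\tau(P)$, with
$|\lambda|<1<|\sigma|$. The saddle is \emph{dissipative} if
$|\lambda\sigma|<1$. We write $W^s$ and $W^u$ for the stable and
unstable manifolds of its orbit. The curves into which this orbit cuts
$W^u$ are the \emph{unstable branches}. Near a homoclinic tangency, an
arc of $W^u$ and an arc of $W^s$ are graphs in a suitable smooth
chart, and the difference of the two functions vanishes together with
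its derivative. The tangency is \emph{quadratic} if the second
derivative does not vanish.

We use the notion of continuation of \cite{CCE}.

\begin{defi}\label{cont}\em
A sink $s_1$ of $g_1$ is a \emph{continuation} of a sink $s_0$ of
$g_0$ if there are a differentiable isotopy
$\{g_t\}_{t\in\R}\subset\Diff^r(M)$ through $g_0$ and $g_1$, and a
$C^1$ curve $t\in[0,1]\mapsto s_t$, such that $s_t$ is a sink of
$g_t$ for each $t\in[0,1]$.
\end{defi}

For $r=3$ and a quadratic tangency, the following is the main result,
Theorem 1, of Catsigeras, Cerminara and Enrich \cite{CCE}.

\begin{teo}\label{main}
Suppose that $f_0\in\Diff^r(M)$ has a homoclinic tangency of a
dissipative saddle. Then each neighborhood $\mathcal N$ of $f_0$
contains an arc-connected, infinite dimensional $C^1$ submanifold
$\mathcal M$ of $\Diff^r(M)$ with these properties:

(a) Each $g\in\mathcal M$ has sinks $s_i(g)$, $i\ge1$, whose orbits
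are pairwise different.

(b) For all $g_0,g\in\mathcal M$ and all $i\ge 1$, the sink $s_i(g)$
is a continuation of $s_i(g_0)$. One isotopy, contained in
$\mathcal M$, serves for all $i$.
\end{teo}

We separate the creation of the sinks from their continuation. The
latter turns out not to depend on where the sinks come from.

\begin{teo}\label{persist}
Suppose that $f\in\Diff^r(M)$ has sinks $s_i$, $i\geq1$, with pairwise
different orbits. Then each neighborhood of $f$ contains a submanifold
$\mathcal M\ni f$ as in Theorem \ref{main}, with $s_i(f)=s_i$ for all
$i$.
\end{teo}

The sinks do move along $\mathcal M$, and their eigenvalues change
(Remark \ref{move}).

\vspace{.2cm}

The proof in \cite{CCE} starts from the theorem of Newhouse and
Robinson \cite{N74,N79,R83}, which rests on thick horseshoes. It then
uses the regularity of the invariant foliations, and a rescaling to
the quadratic family with estimates uniform in the perturbation.
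Benedicks, Martens and Palmisano \cite{BMP} later obtained codimension
two laminations along which infinitely many sinks continue; see also
\cite{MP}. They avoid thickness by creating a sink together with a
secondary tangency at each step. They assume $|\lambda||\sigma|^3<1$
and a transversal homoclinic point, and they need fine estimates of
parameter dependence because they work inside a given family. Further
families with infinitely many sinks for an open set of parameters are
constructed in \cite{B16,MT}.

Our proof of Theorem \ref{main} has three steps. In Section
\ref{transv} a first contact argument adds a transversal homoclinic
orbit to the tangency. In Section \ref{sink} one explicit affine
perturbation creates a sink. It has a free parameter, which does not
move the sink and which we adjust, by the intermediate value theorem,
to get a new tangency. Baire's theorem then gives infinitely many
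sinks. In Section \ref{continuation} we continue them, using that a
$C^2$ bounded perturbation supported in a tiny disc is $C^1$ small.
The only dynamical results we quote are the stable manifold theorem
and Sternberg's linearization theorem.

Several of the ideas are borrowed. Alternating sinks with new
tangencies, and concluding by Baire's theorem, is Newhouse's scheme.
The birth of a sink near a dissipative tangency goes back to Gavrilov
and Shilnikov \cite{GS} and to \cite{N74}. Secondary tangencies in
linearizing coordinates are studied in \cite[Chapter 3]{PT}.
Gonchenko, Turaev and Shilnikov \cite{GTS} produce many tangencies
from one, and the ratio $\log|\lambda|/\log|\sigma|$ is central in
their work. The closest precedent for Section \ref{sink} is the
inductive step of \cite{BMP}, which also uses the stable arcs
generated by a transversal orbit. What we add is the short form that
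these steps take when the perturbation may be chosen freely, with no
condition on the eigenvalues beyond dissipation, and the argument for
Theorem \ref{persist}.

Our manifold is not the one built in \cite{CCE}, and we make no claim
of finite codimension. Theorem \ref{persist} also gives part (B) of
the second theorem of \cite{CCE}. Parts (A) and (C) of that theorem
concern prescribed one-parameter families and are not treated here.

\section{Local perturbations and local coordinates.}\label{local}

Let $q$ be a homoclinic point of a saddle $P$ of $f$. In a smooth
chart take closed discs $B'\subset\mathrm{int}\,B$ centered at $q$,
and a $C^\infty$ function $\chi$ supported in $\mathrm{int}\,B$ and
equal to $1$ on $B'$. For a $C^\infty$ map $A\colon B\to\R^2$ which is
$C^r$ close to the identity, put
$$f_A=h\circ f,\qquad h=\id+\chi\cdot(A-\id),$$
with $h=\id$ outside $B$. Then $f_A$ is a diffeomorphism, as smooth as
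$f$. With $B$ and $\chi$ fixed, $f_A\to f$ as $A\to\id$.

\begin{lema}\label{surgery}
If $B$ is small enough, then $f_A=f$ near the orbit of $P$, and:

(i) There are arcs $\ell^s\subset W^s$ and $\ell^u\subset W^u$ through
$q$ such that $\ell^s$ is a stable arc and $h(\ell^u)$ is an unstable
arc for $f_A$. The same $B$ serves for all diffeomorphisms near $f$,
with the continuations of $\ell^s$ and $\ell^u$.

(ii) Any other homoclinic orbit, given in advance, is still an orbit
of $f_A$. Through each of its points, a short stable arc and a short
unstable arc of $f$, independent of $A$, are still stable and unstable
for $f_A$.
\end{lema}

{\em Proof:} We have $f_A(z)=f(z)$ unless $f(z)\in B$. The forward
iterates of a compact stable arc, and the backward iterates of a
compact unstable arc, converge to the orbit of $P$. The convergence is
uniform for nearby diffeomorphisms. So, for short arcs and small $B$,
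the sets $f^j(\ell^s)$ and $f^{-j}(\ell^u)$ miss $B$ for all $j\ge1$.
As $f_A^{-1}\circ h=f^{-1}$, this gives (i). For (ii), take $B$
disjoint from the closure of the other orbit and argue in the same
way. $\;\;\Box$

\begin{obs}\label{shear}\em
Let $q=(0,0)$ be a tangency, with $\ell^u$ and $\ell^s$ graphs over
the $x$ axis. The map $A(x,y)=(x,y+\psi(x))$ adds $\psi$ to the
difference of the two functions near $0$. With
$\psi(x)=\varepsilon x^2$ we can make the tangency quadratic, and with
$\psi(x)=\varepsilon x$ we can make it transversal. In both cases the
orbit of $q$ is unchanged.
\end{obs}

\begin{defi}\em
We denote by $\mathcal H$ the set of $C^\infty$ diffeomorphisms with a
quadratic homoclinic tangency of a dissipative saddle for which
$\log|\lambda|/\log|\sigma|$ is irrational.
\end{defi}

\begin{lema}\label{closure}
The diffeomorphism $f_0$ of Theorem \ref{main} belongs to
$\overline{\mathcal H}$.
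\end{lema}

{\em Proof:} By Remark \ref{shear} we may suppose that the tangency is
quadratic. Approximate $f_0$ by a $C^\infty$ diffeomorphism $f$, and
change $\sigma$ slightly so that the ratio is irrational. Compact arcs
of $W^s$ and $W^u$ depend continuously on the diffeomorphism in the
$C^2$ topology (see \cite[Appendix 1]{PT}). So the difference of the
two graphs has a nondegenerate critical point near $0$, whose critical
value $\nu$ tends to $0$ as $f\to f_0$. By Lemma \ref{surgery}(i),
$f_A\in\mathcal H$ for $A(x,y)=(x,y-\nu)$. $\;\;\Box$

\vspace{.3cm}

We now fix coordinates for a given $f\in\mathcal H$. Sternberg's
theorem \cite{S58} says that a $C^\infty$ diffeomorphism is $C^\infty$
conjugate to its linear part near a saddle, provided that neither
eigenvalue equals $\lambda^i\sigma^j$ with $i,j\ge0$, $i+j\ge2$.
Irrationality excludes these relations. So there is a smooth chart at
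$P$ in which $f^\tau$ is
$$L(x,y)=(\lambda x,\sigma y).$$
Take points $p$ on the $y$ axis and $q=f^N(p)$ on the $x$ axis, with
$N>0$, both on the orbit of tangency and very near $P$. Rescale the
axes so that $p=(0,1)$ and $q=(1,0)$. We may suppose that the chart
contains $Q=[-R,R]^2$, where $1<R<1/|\lambda|$, and that
$Q,f(Q),\dots,f^{\tau-1}(Q)$ are pairwise disjoint.

The point $q$ is not periodic, and it lies outside the compact sets
$f^j(Q\cap L^{-1}Q)$, $1\le j\le\tau$. Take $B$ disjoint from these
sets and from $f^{-j}(B)$, $1\le j\le N$, with
$B\cup f^{-N}(B)\subset\mathrm{int}\,Q$. Let
$V=f^{-N}(\mathrm{int}\,B')$, a neighborhood of $p$, and let
$T=(X,Y)=f^N|_V$. Then for every $A$ as above
\begin{equation}\label{rules}
f_A^{\,n\tau}(z)=L^nz\ \text{ if } z\in Q,\ L^nz\in Q,\ n\geq 0;
\qquad f_A^{\,N}=A\circ T\ \text{ on } V.
\end{equation}
In particular the axes of $Q$ are a stable and an unstable arc for
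$f_A$.

Put $\varphi(y)=Y(0,y)$ and $\gamma=Y_x(p)$. Since the tangency is
quadratic and $DT(p)$ is invertible,
$$\varphi(1)=\varphi'(1)=0,\qquad\varphi''(1)\ne0,\qquad\gamma\ne0.$$
Fix $I=[1-\rho,1+\rho]$, with $0<\rho<1$, such that
$\{0\}\times I\subset V$ and $\varphi''$ has no zero in $I$. From now
on the exponents $k,m,n,j$ of $\lambda$ and $\sigma$ are even, so that
all these powers are positive.

\section{Creation of a transversal homoclinic orbit.}\label{transv}

\begin{lema}\label{two}
Each $f\in\mathcal H$ is a limit of diffeomorphisms in $\mathcal H$
whose saddle has, besides the orbit of quadratic tangency, a
transversal homoclinic orbit meeting the same unstable branch.
\end{lema}

{\em Proof:} Let $g_\mu=f_A$ with $A(x,y)=(x,y+\mu)$. Choose
$y_0\neq1$ near $1$, put $\mu_0=-\varphi(y_0)$, and let $J$ be the
closed interval with endpoints $0$ and $\mu_0$. If $y_0$ is near
enough to $1$, then all the maps $g_\mu$, $\mu\in J$, are as close to
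$f$ as we wish, and $|\mu_0|<|\varphi(1\pm\rho)|$.

For each $\mu\in J$ there is $y\in I$ with $\varphi(y)+\mu=0$. The
orbit of $(0,y)$ under $g_\mu$ is then homoclinic and visits $B$
exactly once. For $\mu=0$ it is the original orbit of tangency.

Now consider, for large $k$, the following system in $(y,y')\in I^2$:
\begin{equation}\label{system}
\varphi(y)+\mu=\sigma^{-k}y',\qquad
Y\big(\lambda^kX(0,y),\,y'\big)+\mu=0 .
\end{equation}
By (\ref{rules}), a solution gives a homoclinic orbit of $g_\mu$ which
visits $B$ twice:
$$(0,y)\ \mapsto\ \big(X(0,y),\sigma^{-k}y'\big)\ \mapsto\
\big(\lambda^kX(0,y),y'\big)\ \mapsto\ \text{a point of the $x$ axis.}$$
As $k\to\infty$, the system converges in the $C^1$ topology to
$\varphi(y)+\mu=\varphi(y')+\mu=0$. This limit has no solution on the
boundary of $I^2$ for $\mu\in J$, and it has the nondegenerate
solution $(y_0,y_0)$ for $\mu=\mu_0$. So we can fix $k$ such that
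(\ref{system}) has no solution on the boundary for $\mu\in J$, and has
a solution for $\mu=\mu_0$.

By compactness there is a value $\mu_*\in J$, nearest to $0$, for
which (\ref{system}) has a solution. Thus $g_{\mu_*}$ has two
different homoclinic orbits, one visiting $B$ once and the other
twice. Both meet the unstable branch containing $\{0\}\times I$. If
$\mu_*=0$, the first is an orbit of tangency. If $\mu_*\ne0$, the
second is: a transversal intersection would persist, and would give
solutions in the interior of $I^2$ for values of $\mu$ nearer to $0$.

Finally, by Remark \ref{shear} and Lemma \ref{surgery}(ii), two
arbitrarily small perturbations make this tangency quadratic and the
other orbit transversal. They change neither the two orbits nor the
diffeomorphism near the orbit of $P$. $\;\;\Box$

\section{A new sink and a new tangency.}\label{sink}

\begin{prop}\label{step}
Each $f\in\mathcal H$ is a limit of diffeomorphisms in $\mathcal H$
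having sinks whose periods tend to infinity.
\end{prop}

{\em Proof:} We may suppose that $f$ has the transversal orbit of
Lemma \ref{two}. Take the coordinates of Section \ref{local} for this
$f$. The transversal orbit contains points $(c,0)$ and $(0,d)$ with
$0<|c|<1$ and $0<d<1$. We can take $d$ positive because the orbit
meets the unstable branch of $p$. By transversality, there are an
unstable arc $x=u(y)$ with $u(0)=c$ and a stable arc $y=w(x)$ with
$w(0)=d$. If $B$ is small and the arcs are short, they remain unstable
and stable for every $f_A$, by Lemma \ref{surgery}(ii). By
(\ref{rules}), for large $k$ and $j$ the same holds for their iterates
$$U_k=\{x=\lambda^ku(\sigma^{-k}y),\ y\in I\},\qquad
S_j=\{y=\sigma^{-j}w(\lambda^jx),\ |x|\le R\}.$$

\vspace{.1cm}
{\em The perturbation.} Since $d>0$, the number
$\eta=d\sigma^{-m}-1$ takes both signs as $m$ runs over the even
integers. Fix $m$ such that $\eta/(\gamma c)>0$. Since
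$\log|\lambda|/\log|\sigma|$ is negative and irrational, there is a
sequence of pairs of even integers $k,n\to\infty$ along which
\begin{equation}\label{kronecker}
\lambda^k\sigma^n\to\eta/(\gamma c).
\end{equation}
All limits below are taken along this sequence. Put
$$q_n=(1,\sigma^{-n}),\qquad p_n=L^nq_n=(\lambda^n,1),$$
and for $a\in[1-\varepsilon,1+\varepsilon]$ let $g=f_A$, where
$$A(z)=q_n+\diag(1,a)\,\big(z-T(p_n)\big).$$
Both $q_n$ and $T(p_n)$ tend to $q$. So we can fix $\varepsilon>0$
such that, for all large $n$ and all $a$, the map $g$ lies in a
prescribed neighborhood of $f$. The estimates that follow are uniform
in $a$.

\vspace{.2cm}
{\em The sink.} By (\ref{rules}), $g^{n\tau+N}=A\circ T\circ L^n$ near
$q_n$. This map fixes $q_n$, with derivative
$\diag(1,a)\,DT(p_n)\,\diag(\lambda^n,\sigma^n)$. Since $Y_y(p)=0$, we
have $Y_y(p_n)=O(\lambda^n)$. Hence the trace and the determinant,
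$$\lambda^nX_x(p_n)+a\sigma^nY_y(p_n)\qquad\text{and}\qquad
a(\lambda\sigma)^n\det DT(p_n),$$
are both $O((\lambda\sigma)^n)$ and tend to $0$. So for large $n$ the
point $q_n$ is a sink of $g$, for every $a$. Its period exceeds $n$,
because its orbit contains $q_n,Lq_n,\dots,L^nq_n$.

\vspace{.2cm}
{\em The tangency.} Write $\xi(y)=\lambda^ku(\sigma^{-k}y)$. For large
$k$ we have $U_k\subset V$, so
$$(\Gamma_1(y),\Gamma_2(y))=A\circ T(\xi(y),y),\qquad y\in I,$$
is an unstable arc of $g$, contained in $Q$. Its height over the
stable arc $S_{n+m}$ is
$$\Delta_a(y)=\Gamma_2(y)-\sigma^{-n-m}w\big(\lambda^{n+m}\Gamma_1(y)\big)
=a\varphi(y)+\sigma^{-n}Z_a(y),$$
where
$$Z_a(y)=a\sigma^n\big[Y(\xi(y),y)-Y(0,y)\big]-a\sigma^nY(p_n)
+\big[1-\sigma^{-m}w\big(\lambda^{n+m}\Gamma_1(y)\big)\big].$$
We compute the limits of these three terms in $C^2(I)$. By
(\ref{kronecker}), $\sigma^n\xi$ tends to the constant $\eta/\gamma$.
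The first bracket equals $\xi(y)\int_0^1Y_x(t\xi(y),y)\,dt$, so the
first term tends to $a\eta\,Y_x(0,y)/\gamma$. The second term is
$O((\lambda\sigma)^n)$, because $Y(p)=0$. The third tends to
$1-d\sigma^{-m}=-\eta$. Therefore
\begin{equation}\label{limit}
Z_a(y)\ \to\ \eta\,\big(a\,Y_x(0,y)/\gamma-1\big)\qquad\text{in }C^2(I).
\end{equation}

In particular $\Delta_a=a\varphi+O(\sigma^{-n})$ in $C^2(I)$. So for
large $n$ the function $\Delta_a$ has a unique critical point $y_a$ in
$I$. This point is nondegenerate, depends continuously on $a$, and
satisfies $y_a=1+O(\sigma^{-n})$. Then $\varphi(y_a)=O(\sigma^{-2n})$,
and (\ref{limit}) gives
$$\sigma^n\Delta_a(y_a)\ \to\ \eta\,(a-1).$$
Thus for large $n$ the critical value has opposite signs at
$a=1-\varepsilon$ and $a=1+\varepsilon$, and it vanishes for some $a$
in between. For this $a$ we have
$\Delta_a(y_a)=\Delta_a'(y_a)=0\ne\Delta_a''(y_a)$, which is a
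quadratic homoclinic tangency. As $g$ is $C^\infty$ and equals $f$
near the orbit of $P$, we conclude that $g\in\mathcal H$.
$\;\;\Box$

\section{Simultaneous continuation of the sinks.}\label{continuation}

{\em Proof of Theorem} \ref{persist}: Let $\mathfrak X^r$ be the
Banach space of $C^r$ vector fields on $M$, with the norm
$\|v\|_r=\max_{l\le r}\sup|\nabla^lv|$. Put
$$g_v(z)=\exp_{f(z)}v(f(z)).$$
On a ball $\|v\|_r<\delta$, the map $v\mapsto g_v$ is the usual chart
of $\Diff^r(M)$ at $f$. Fix $\delta\le1$ such that its image lies in
the given neighborhood.

Let $\tau_i$ be the period of $s_i$, and let $\Omega_i$ be the basin
of its orbit. The sets $\Omega_i$ are open, $f$-invariant and pairwise
disjoint. Apply the implicit function theorem to the equation
$g_v^{\tau_i}(z)=z$, which is of class $C^1$ in
$(v,z)\in\mathfrak X^1\times M$. We obtain $\varepsilon_i>0$ and a
$C^1$ map $\widehat s_i$ on the ball $\|v\|_1<\varepsilon_i$, with
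$\widehat s_i(0)=s_i$, such that $\widehat s_i(v)$ is a sink of $g_v$
whose whole orbit lies in $\Omega_i$.

If a $C^2$ field $v$ vanishes outside a small disc $D$, the mean value
theorem gives $\|v\|_1\le \mathrm{diam}(D)\,\|v\|_2$. Choose a closed
disc $D_i\subset\Omega_i$ centered at $s_i$, of diameter less than
$\varepsilon_i$, containing no other point of the orbit of $s_i$. Let
$E\subset\mathfrak X^r$ be the space of fields whose $r$-jet vanishes
on the closed set $K=M\setminus\bigcup_i\mathrm{int}\,D_i$, and define
$$\mathcal M=\{g_v:\ v\in E,\ \|v\|_r<\delta\}.$$

The subspace $E$ is closed and infinite dimensional. It also has a
closed complement. Indeed, Whitney's extension theorem \cite{W34},
applied in finitely many charts, gives a bounded linear operator $\Pi$
on $\mathfrak X^r$ such that $\Pi v$ depends only on the $r$-jet of
$v$ on $K$ and has that same jet. This $\Pi$ is a projection with
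kernel $E$. So $\mathcal M$ is an infinite dimensional submanifold,
and it is convex in the chart.

Given $g_v\in\mathcal M$, let $v_i$ be the field equal to $v$ on $D_i$
and to $0$ elsewhere. Since $\Omega_i\setminus D_i\subset K$, we have
$v_i=v$ on $\Omega_i$. Hence $v_i\in\mathfrak X^r$, it depends
linearly on $v$, and $\|v_i\|_r\le\|v\|_r<1$. By the choice of $D_i$,
$\|v_i\|_1<\varepsilon_i$, so we may define
$$s_i(g_v)=\widehat s_i(v_i).$$
This point is a sink of $g_{v_i}$ with orbit in $\Omega_i$, and
$g_{v_i}=g_v$ on $\Omega_i$. So it is a sink of $g_v$. These orbits
lie in disjoint sets, which proves (a).

Each $s_i(g_v)$ is a $C^1$ function of $v$. Given
$g_v,g_{v'}\in\mathcal M$, take a smooth $\theta\colon\R\to[0,1]$ with
$\theta(0)=0$ and $\theta(1)=1$. The isotopy
$t\mapsto g_{v+\theta(t)(v'-v)}$ lies in $\mathcal M$ and satisfies
Definition \ref{cont} for all $i$ at once. This proves (b).
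$\;\;\Box$

\begin{obs}\label{move}\em
Let $v$ be small and supported in $\mathrm{int}\,D_i$. Near $s_i$ it
replaces the return map $f^{\tau_i}$ by $\exp(v)\circ f^{\tau_i}$, and
it does not affect the other sinks. If $v(s_i)\ne0$, the $i$-th sink
moves. If $v(s_i)=0$, the derivative of the return map is multiplied
by $\mathrm{Id}+\nabla v(s_i)$, which is an arbitrary matrix near the
identity. So the positions and eigenvalues of any finite number of the
sinks can be varied independently in $\mathcal M$. Also, by reducing
$\varepsilon_i$ we can keep $s_i(g)$ in any prescribed neighborhood of
$s_i$.
\end{obs}

\section{Conclusion of the main results.}

{\em Proof of Theorem} \ref{main}: We may suppose that $\mathcal N$ is
open. The space $\Diff^r(M)$ is completely metrizable, so its closed
subset $\overline{\mathcal H}$ is a Baire space. Let $\mathcal G_n$ be
the set of elements of $\overline{\mathcal H}$ which have a sink of
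period at least $n$. It is open in $\overline{\mathcal H}$ because
sinks persist, and it is dense by Proposition \ref{step}. Hence
$\bigcap_n\mathcal G_n$ is dense in $\overline{\mathcal H}$.

By Lemma \ref{closure}, $f_0\in\overline{\mathcal H}$. So there is
$f\in\mathcal N\cap\bigcap_n\mathcal G_n$. It has sinks of arbitrarily
large period, and therefore infinitely many orbits of sinks. Theorem
\ref{persist}, applied to $f$ and $\mathcal N$, gives the manifold
$\mathcal M$. $\;\;\Box$

\end{document}
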